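\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CT}{\mathcal{C}_T^d}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Law}{\operatorname{Law}}

\title[McKean-Vlasov SDEs via the Hellinger distance]{Solving McKean-Vlasov SDEs of linear growth via the Hellinger distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
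We give a short proof of Han's theorem that a McKean-Vlasov SDE with additive Brownian noise is weakly well-posed when its interaction is measurable, path dependent and of linear growth. In the Hellinger distance on path space, an iterate of the solution map is a contraction, so existence and uniqueness both follow from Banach's fixed point theorem. The contraction estimate comes from the Cauchy-Schwarz inequality and the parallelogram law. It needs only a second moment of the initial law, in place of the square-exponential moment assumed before. An example shows that no lower moment suffices for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Consider the McKean-Vlasov SDE
\begin{equation}\label{mv}
dX_t=\big(b_0(t,X)+\langle\mu,b(t,X,\cdot)\rangle\big)dt+dW_t,\qquad \mu=\Law(X),\quad X_0\sim\mu_0,
\end{equation}
driven by a Brownian motion $W$ in $\R^d$. It is the equation of a typical particle in a large system with external force $b_0$ and pair interaction $b$. The coefficients may depend on the past, so the unknown $\mu$ is a probability measure on $\CT:=\mathcal C([0,T];\R^d)$. We write $\|x\|_t:=\sup_{s\le t}|x_s|$, and $\mu[t]$ for the restriction of $\mu$ to $\F_t:=\sigma(x_s:s\le t)$.

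Freezing the measure gives the drift
\begin{equation}\label{frozen}
\bar b_\mu(t,x):=b_0(t,x)+\langle\mu,b(t,x,\cdot)\rangle .
\end{equation}
Let $\Phi(\mu)$ be the law of the solution of $dX_t=\bar b_\mu(t,X)dt+dW_t$ started from $\mu_0$. Then \eqref{mv} reads $\Phi(\mu)=\mu$, and one has to choose a distance in which to study $\Phi$. For Lipschitz coefficients the Wasserstein distance works \cite{Sznitman}. For bounded measurable coefficients total variation works, see \cite{Jourdain,Lacker18,Lacker21}: with $H$ the relative entropy, Pinsker's inequality and Girsanov's theorem give
\begin{equation}\label{bounded}
\|\Phi(\mu)[t]-\Phi(\nu)[t]\|_{TV}^2\le 2H\big(\Phi(\mu)[t]\mid\Phi(\nu)[t]\big)\le\|b\|_\infty^2\int_0^t\|\mu[s]-\nu[s]\|_{TV}^2\,ds .
\end{equation}

Our observation is that in the Hellinger distance the same estimate holds with an $L^2$ norm of $b$ instead of the supremum norm. Let $h_t(\mu,\nu)$ be the Hellinger distance between $\mu[t]$ and $\nu[t]$, and put $\rho=\frac12(\mu+\nu)$. We will show that
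\begin{equation}\label{key}
h_t\big(\Phi(\mu),\Phi(\nu)\big)^2\le\int_0^t\|b(s,\cdot,\cdot)\|^2_{L^2(\Phi(\rho)\otimes\rho)}\;h_s(\mu,\nu)^2\,ds .
\end{equation}
When $b$ grows linearly, second moments control this norm, and the problem is no harder than the bounded one.

\subsubsection{Interactions of linear growth}
Well-posedness of \eqref{mv} for general interactions of linear growth is the first main theorem of Han \cite[Theorem 1.1]{Han}. It assumes that $\int e^{c_0|x|^2}\mu_0(dx)<\infty$ for some $c_0>0$. The proof builds on Lacker \cite[Theorem 2.10]{Lacker21}, who also required a bound on $b(t,x,y)-b(t,x,y')$ that is uniform in $x$. These are the closest earlier results.

Their method replaces Pinsker's inequality by the weighted version of Bolley and Villani \cite{BV}, which calls for square-exponential moments. This gives a Gronwall inequality for the relative entropy, and hence uniqueness. Existence is then proved separately, in four steps. One solves the equation with $b$ truncated, shows that the resulting laws form a Cauchy sequence, extends their convergence to unbounded test functions, and identifies the limit as a solution. None of these steps is needed here, because \eqref{key} is an estimate in a complete metric.

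\subsubsection{Total variation methods}
Mishura and Veretennikov \cite{MV} treat state dependent kernels with $|b(t,x,y)|\le K(1+|x|)$. They obtain existence by compactness, and uniqueness in total variation under an exponential moment condition. Mehri and Stannat \cite{MS} prove uniqueness for drifts that depend on the law through its time marginals. Their weighted total variation estimate already avoids exponential moments, and is the nearest precursor of \eqref{key} that we know. It contains an additional term, which for linear growth is a third moment, and existence is obtained by a separate approximation. Huang and Wang \cite{HW} and Ren \cite{Ren} use contractions in weighted total variation, for drifts that are Lipschitz in the measure uniformly in $x$. This uniformity fails for a kernel such as $b(t,x,y)=x_t\tanh y_t$. The invariant set in our Step 1 is a standard device, used for instance in \cite{Ren}.

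\subsection{List of main results}

Progressive measurability and weak solutions are defined in Appendix \ref{app}. The first theorem contains \cite[Theorem 1.1]{Han}. It has the same coefficients and the same uniqueness class, and asks less of $\mu_0$.

\begin{theorem}\label{main}
Let $b_0:[0,T]\times\CT\to\R^d$ and $b:[0,T]\times\CT\times\CT\to\R^d$ be progressively measurable, and suppose that:
\begin{itemize}
\item there is $0<K<\infty$ such that, for all $t\in[0,T]$ and $x,y\in\CT$,
\begin{equation}\label{linear}
|b_0(t,x)|+|b(t,x,y)|\le K(1+\|x\|_t+\|y\|_t);
\end{equation}
\item the initial law has a second moment, $\int_{\R^d}|x|^2\mu_0(dx)<\infty$.
\end{itemize}
Then \eqref{mv} has a weak solution with $\E\|X\|_T<\infty$, and any two such solutions have the same law. (Proved in Section \ref{sec2}.)
\end{theorem}

The exponent $2$ cannot be lowered, even for a locally Lipschitz kernel that depends only on the present states. Superscripts in parentheses denote coordinates.

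\begin{theorem}\label{sharp}
Let $d=2$, $b_0=0$ and
$$b(t,x,y)=\Big(0,\ \big(|x^{(1)}_t|+|y^{(1)}_t|\big)\tanh y^{(2)}_t\Big),$$
so that \eqref{linear} holds. For each $p\in[1,2)$ there is an initial law with $\int|x|^p\mu_0(dx)<\infty$ such that, for every $T>0$, equation \eqref{mv} has two solutions with $\E\|X\|_T<\infty$ and different laws. (Proved in Section \ref{sec3}.)
\end{theorem}

\subsection{A list of remarks}

\begin{remark}[Classical ingredients]
Neither half of Lemma \ref{hell} below is new. The first is the usual way to compare expectations by the Hellinger distance, see for example \cite{Stuart}. The second is a simple case of the theory of Hellinger processes, see Kabanov, Liptser and Shiryaev \cite{KLS} and \cite[Chapter IV]{JS}. Our contribution is to combine them into \eqref{key} and to solve \eqref{mv} from it. We prove both halves, as well as the classical Proposition \ref{benes} on equations without interaction.
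\end{remark}

\begin{remark}[Other examples of non-uniqueness]
Scheutzow \cite{Scheutzow} showed that locally Lipschitz McKean-Vlasov equations without noise can have several solutions. El Jeddaoui \cite{ElJ} has an example in which the heavy tails of a stable noise destroy uniqueness. In Theorem \ref{sharp} the noise is a nondegenerate Brownian motion, and the heavy tail is that of $\mu_0$.
\end{remark}

\section{Linear growth interactions, proof of Theorem \ref{main}}\label{sec2}

Put $V_t(x):=1+\|x\|_t$, and let $\Q$ be the law on $\CT$ of a Brownian motion with initial law $\mu_0$. A \emph{drift of linear growth} is a progressively measurable $c:[0,T]\times\CT\to\R^d$ with $|c(t,x)|\le CV_t(x)$ for some constant $C$. As in \cite{Han}, the starting point is the following textbook fact, which goes back to Bene\v{s}; see \cite[Sections 3.5 and 5.3]{KS}. A proof is included in Appendix \ref{app}.

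\begin{proposition}\label{benes}
Let $c$ be a drift of linear growth. The equation $dX_t=c(t,X)dt+dW_t$, $X_0\sim\mu_0$, has a weak solution, unique in law. Its law $\PP^c$ has density
$$Z^c_t:=\exp\Big(\int_0^tc(s,x)\cdot dx_s-\frac12\int_0^t|c(s,x)|^2ds\Big)$$
with respect to $\Q$ on $\F_t$. Moreover,
\begin{equation}\label{pathwise}
V_T(X)\le e^{CT}\,V_T(X_0+W).
\end{equation}
\end{proposition}

For probability measures $\mu,\nu\ll\Q$, let $p,q$ be the densities of $\mu[t],\nu[t]$ with respect to $\Q[t]$. The Hellinger distance up to time $t$ is defined by
$$h_t(\mu,\nu)^2:=\E_\Q\big[(\sqrt p-\sqrt q)^2\big]=2-2\,\E_\Q\big[\sqrt{pq}\,\big].$$
It is nondecreasing in $t$, by the conditional Cauchy-Schwarz inequality.

\begin{lemma}\label{hell}
\textup{(i)} Let $\mu,\nu\ll\Q$ and $\rho=\frac12(\mu+\nu)$. For every $\F_t$-measurable $f\in L^2(\rho;\R^d)$,
$$|\langle\mu-\nu,f\rangle|^2\le4\,\langle\rho,|f|^2\rangle\,h_t(\mu,\nu)^2 .$$
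\textup{(ii)} Let $c,c'$ be drifts of linear growth and $\bar c=\frac12(c+c')$. Then
$$h_t(\PP^c,\PP^{c'})^2\le\frac14\,\E_{\PP^{\bar c}}\int_0^t|c(s,x)-c'(s,x)|^2ds .$$
\end{lemma}

\begin{proof}
(i) Write $\langle\mu-\nu,f\rangle=\E_\Q[f(\sqrt p+\sqrt q)(\sqrt p-\sqrt q)]$. Apply the Cauchy-Schwarz inequality and $(\sqrt p+\sqrt q)^2\le2(p+q)$.

(ii) Let $I=\int_0^t|c-c'|^2ds$. The parallelogram law $\frac14(|c|^2+|c'|^2)=\frac12|\bar c|^2+\frac18|c-c'|^2$ shows that $(Z^c_tZ^{c'}_t)^{1/2}=Z_t^{\bar c}\,e^{-I/8}$. Hence
\[h_t(\PP^c,\PP^{c'})^2=2\,\E_{\PP^{\bar c}}\big[1-e^{-I/8}\big]\le\tfrac14\,\E_{\PP^{\bar c}}[I].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m_t(\mu):=\langle\mu,V_t^2\rangle^{1/2}$ and $A:=m_T(\Q)$. The constant $A$ is finite because $\mu_0$ has a second moment. If $\langle\mu,V_T\rangle<\infty$, then \eqref{linear} gives
\begin{equation}\label{growth}
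|\bar b_\mu(t,x)|\le K\big(V_t(x)+\langle\mu,V_t\rangle\big),
\end{equation}
so $\bar b_\mu$ is a drift of linear growth. Thus $\Phi(\mu)=\PP^{\bar b_\mu}\ll\Q$ is well defined, and $m_T(\Phi(\mu))<\infty$ by \eqref{pathwise}. By Proposition \ref{benes}, the laws of the weak solutions of \eqref{mv} with $\E\|X\|_T<\infty$ are exactly the fixed points of $\Phi$.

\medskip
Step 1. \emph{An invariant set.} Let $X$ solve the equation with drift $\bar b_\mu$. By \eqref{growth},
$$V_t(X)\le V_T(X_0+W)+K\int_0^t\big(V_s(X)+m_s(\mu)\big)ds,$$
and taking $L^2$ norms yields
\begin{equation}\label{moment}
m_t(\Phi(\mu))\le A+K\int_0^t\big(m_s(\Phi(\mu))+m_s(\mu)\big)ds .
\end{equation}
Let $a(t):=Ae^{2Kt}=A+2K\int_0^ta(s)ds$, and consider the set of probability measures
$$\M:=\{\mu\ll\Q:\ m_t(\mu)\le a(t)\text{ for all }t\in[0,T]\}.$$
A fixed point $\mu=\Phi(\mu)$ has $m_T(\mu)<\infty$, so it lies in $\M$ by \eqref{moment} and Gronwall's lemma. If $\mu\in\M$, then \eqref{moment} shows that $\delta(t):=m_t(\Phi(\mu))-a(t)$ satisfies $\delta(t)\le K\int_0^t\delta(s)ds$. So $\delta\le0$, that is, $\Phi(\mu)\in\M$.

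The set $\M$ is convex and contains $\Q$. It is also complete for $h_T$. Indeed, $\mu\mapsto\sqrt{d\mu/d\Q}$ maps it isometrically onto
$$\{g\in L^2(\Q):\ g\ge0,\ \|g\|_{L^2}=1,\ \|V_tg\|_{L^2}\le a(t)\text{ for all }t\},$$
which is closed in $L^2(\Q)$ by Fatou's lemma.

\medskip
Step 2. \emph{The contraction.} Let $\mu,\nu\in\M$ and $\rho=\frac12(\mu+\nu)$. The average of $\bar b_\mu$ and $\bar b_\nu$ is $\bar b_\rho$. Apply Lemma \ref{hell}(ii), and then Lemma \ref{hell}(i) to the $\F_s$-measurable function $b(s,x,\cdot)$:
\begin{align*}
h_t(\Phi(\mu),\Phi(\nu))^2&\le\frac14\int_0^t\!\int|\langle\mu-\nu,b(s,x,\cdot)\rangle|^2\,\Phi(\rho)(dx)\,ds\\
&\le\int_0^t\Big(\iint|b(s,x,y)|^2\rho(dy)\,\Phi(\rho)(dx)\Big)h_s(\mu,\nu)^2ds .
\end{align*}
This is \eqref{key}. Since $\rho$ and $\Phi(\rho)$ belong to $\M$, \eqref{linear} bounds the double integral by $L:=(2Ka(T))^2$. By induction on $n$,
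$$h_t(\Phi^n(\mu),\Phi^n(\nu))^2\le\frac{(Lt)^n}{n!}\,h_T(\mu,\nu)^2 .$$
So $\Phi^n$ is a strict contraction of $(\M,h_T)$ for large $n$. By Banach's theorem $\Phi$ has exactly one fixed point in $\M$, and by Step 1 it has none elsewhere.
\end{proof}

\begin{remark}[Nonlinear dependence on the measure]\label{nonlinear}
The theorem remains true if \eqref{frozen} is replaced by any family of progressively measurable drifts $\bar b_\mu$ that satisfies \eqref{growth} and
$$|\bar b_\mu(t,x)-\bar b_\nu(t,x)|\le KV_t(x)\int V_t\,d\big|\mu[t]-\nu[t]\big| .$$
Step 1 shows that $\PP^c\in\M$ whenever $|c(t,x)|\le K(V_t(x)+a(t))$. For $\mu,\nu\in\M$ this applies to the average of $\bar b_\mu$ and $\bar b_\nu$. Lemma \ref{hell}(i) with $f=V_t\operatorname{sgn}(p-q)$ bounds the last integral by $2a(T)h_t(\mu,\nu)$. Step 2 therefore holds with $L=K^2a(T)^4$.
\end{remark}

\section{Heavy tailed initial laws, proof of Theorem \ref{sharp}}\label{sec3}

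We reduce the equation to a monotone fixed point problem for two functions of time. This problem is modelled on the ODE $u''=u^{\theta-1}$, $u(0)=u'(0)=0$, which has a nonzero solution when $1<\theta<2$.

\begin{proof}
Step 1. \emph{Reduction.} Fix $\theta\in(p,2)$. Let $\xi$ be independent of $W$, with $\PP(\xi\ge r)=r^{-\theta}$ for $r\ge1$. The law $\mu_0$ of $(\xi,0)$ has a finite $p$-th moment. Put
$$R_t:=|\xi+W^{(1)}_t|,\qquad g_t(z):=\E\tanh(z+W_t^{(2)}).$$
By symmetry $g_t(0)=0$. The derivative $g_t'(z)$ is positive and jointly continuous in $(t,z)$, so there is $\gamma>0$ with
\begin{equation}\label{glow}
g_t(z)\ge\gamma\min(z,1),\qquad z\ge0,\ t\in[0,T].
\end{equation}
Given bounded Borel functions $\alpha,\beta:[0,T]\to[0,\infty)$, set
$$D_t:=\int_0^t(\alpha_sR_s+\beta_s)ds,\qquad X_t:=\big(\xi+W_t^{(1)},\,W_t^{(2)}+D_t\big).$$
Then $\E\|X\|_T<\infty$, as $\theta>1$. Since $W^{(2)}$ is independent of $(R,D)$, the second coordinate of $\langle\Law(X),b(t,X,\cdot)\rangle$ equals $R_t\,\E[g_t(D_t)]+\E[R_tg_t(D_t)]$. Hence $X$ solves \eqref{mv} whenever $(\alpha,\beta)$ is a fixed point of
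$$\Gamma(\alpha,\beta)_t:=\big(\E[g_t(D_t)],\ \E[R_tg_t(D_t)]\big).$$
One fixed point is $(0,0)$, and it gives a solution with $\E X_T^{(2)}=0$.

\medskip
Step 2. \emph{A subsolution.} Let $\eta:=\PP(\|W^{(1)}\|_T\le\frac12)>0$ and $\kappa:=\gamma\eta/4$. Suppose that $u_t:=\int_0^t\alpha_sds$ and $v_t:=\int_0^t\beta_sds$ are at most $1$. We claim that, in each coordinate,
\begin{equation}\label{lower}
\Gamma(\alpha,\beta)_t\ge\big(\kappa v_t,\ \kappa u_t^{\theta-1}\big).
\end{equation}
The first bound follows from $D_t\ge v_t$ and \eqref{glow}. For the second we may assume $u_t>0$. The event $\{\xi\ge1/u_t,\ \|W^{(1)}\|_T\le\frac12\}$ has probability $\eta u_t^\theta$. On it $R_s\ge1/(2u_t)$ for all $s$, so $D_t\ge\frac12$ and $R_tg_t(D_t)\ge\gamma/(4u_t)$. This proves \eqref{lower}.

Now let $k:=2/(2-\theta)>2$, so that $k(\theta-1)=k-2$, and choose
$$\alpha_t=\epsilon kt^{k-1},\qquad\beta_t=\epsilon\kappa^{-1}k(k-1)t^{k-2}.$$
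Then $\kappa v_t=\alpha_t$ and $\kappa u_t^{\theta-1}=\kappa\epsilon^{\theta-1}t^{k-2}$. Because $\theta-1<1$, for small $\epsilon>0$ we have both $u_T,v_T\le1$ and $\kappa u_t^{\theta-1}\ge\beta_t$. Thus $\Gamma(\alpha,\beta)\ge(\alpha,\beta)$.

\medskip
Step 3. \emph{A second solution.} The map $\Gamma$ preserves the pointwise order, and its values are bounded by $(1,\sup_{t\le T}\E R_t)$. So the iterates $\Gamma^n(\alpha,\beta)$ increase to a bounded limit, which is a fixed point by monotone convergence. The corresponding solution has $\E X^{(2)}_T\ge v_T>0$, so its law differs from the one found in Step 1.
\end{proof}

\section{Conclusion}

The fixed point argument asks three things of a distance between laws. It should be complete, it should control integrals of unbounded functions, and it should be computable from Girsanov densities. Total variation lacks the second property, and relative entropy is not a metric. The Hellinger distance has all three. It requires a second moment, and by Theorem \ref{sharp} no method can lower that exponent.

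Like the entropy method, the argument relies on the frozen laws being mutually absolutely continuous, so it does not reach diffusion coefficients that depend on the law. We have not treated the further results of \cite{Han} on singular kernels, fractional noise and SPDEs.

\appendix
\section{Path space and Girsanov transform}\label{app}

\begin{Definition}
A function of $t\in[0,T]$ and of one or two paths is \emph{progressively measurable} if it is Borel and its value at time $t$ is determined by the restrictions of the paths to $[0,t]$. A \emph{weak solution} of an SDE is a filtered probability space carrying a Brownian motion $W$ for that filtration and a continuous adapted process $X$, such that $X_0\sim\mu_0$ and the integrated equation holds almost surely.
\end{Definition}

In a weak solution $W$ is independent of $X_0$, so $X_0+W$ has law $\Q$.

We use Girsanov's theorem in the following form \cite[Section 3.5]{KS}. Let $W$ be a Brownian motion under $\PP$, and let $\psi$ be a progressive process with $\int_0^T|\psi_s|^2ds<\infty$ almost surely. Then $Z_t=\exp(\int_0^t\psi_s\cdot dW_s-\frac12\int_0^t|\psi_s|^2ds)$ is a supermartingale. If $\E Z_T=1$, then $Z$ is a martingale and $W-\int_0^\cdot\psi_sds$ is a Brownian motion under $Z_T\PP$. The condition $\E Z_T=1$ holds when $\psi$ is bounded.

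\begin{proof}[Proof of Proposition \ref{benes}]
Every solution satisfies $V_t(X)\le V_T(X_0+W)+C\int_0^tV_s(X)ds$, so \eqref{pathwise} follows from Gronwall's lemma. Define
$$c^n(t,x):=c(t,x)1_{\{\|x\|_t<n\}},\qquad G_n:=\{x:\|x\|_T<n\},\qquad\PP_n:=Z^{c^n}_T\Q .$$
The drift $c^n$ is bounded, and $Z_T^{c^n}=Z_T^c$ holds $\Q$-almost surely on $G_n$.

Existence. By Girsanov's theorem, $\PP_n$ is the law of a solution with drift $c^n$. Applying \eqref{pathwise} to that solution gives
$$\E_\Q Z_T^c\ge\PP_n(G_n)\ge\Q(e^{CT}V_T<n)\longrightarrow1 .$$
So $\E_\Q Z^c_T=1$. By Girsanov's theorem again, $\PP^c:=Z_T^c\Q$ is the law of a solution with drift $c$, and its density on $\F_t$ is $Z^c_t$.

Uniqueness. Let $(X,W)$ be a solution under some probability $\PP$, and put
$$Y_t:=X_0+W_t+\int_0^tc^n(s,X)ds.$$
The processes $X$ and $Y$ agree up to the first time that $|X|\ge n$. Hence $c^n(s,X)=c^n(s,Y)$ for all $s$, the events $\{X\in G_n\}$ and $\{Y\in G_n\}$ coincide, and $X=Y$ on them. Girsanov's theorem with $\psi_s=-c^n(s,Y)$ shows that $Y$ has law $\Q$ under $Z_T^{c^n}(Y)^{-1}\PP$. So $Y$ has law $\PP_n$ under $\PP$. Therefore $\Law(X)$, $\PP_n$ and $\PP^c$ agree on Borel subsets of $G_n$. Letting $n\to\infty$ gives $\Law(X)=\PP^c$.
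\end{proof}

\end{document}
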